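\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Image}{Im}
\newcommand{\F}{\mathbb F}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$}

\begin{document}
\title{Accessory irrationalities and essential dimensions of subgroups of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Let $G$ be a finite $p$-group and let $k$ be a field which contains a primitive $p$-th root of unity. Let $\ed^{[d]}(G)$ be the least number of parameters needed to define the generic $G$-torsor after a field extension of degree at most $d$. Let $\sd^{[d]}(G)$ be the least essential dimension of a subgroup of $G$ of index at most $d$. We show that the subgroup formula $\ed^{[d]}(G)=\sd^{[d]}(G)$, whose validity for $p$-groups was an open problem, fails for every $p$ and every $d\ge p$, and that it fails by the largest possible factor. More precisely, if $q$ is the largest power of $p$ not exceeding $d$, then the limits of the pairs $(\ed^{[d]}(G),\sd^{[d]}(G))/\ed(G)$ for $\ed(G)\to\infty$ fill exactly the triangle $1/q\le x\le y\le 1$. There also exist groups for which one $p$-th root divides the number of parameters by almost $p$, while no subgroup whose index is at most a fixed small power of $\ed(G)$ lowers it appreciably.

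\section{Introduction}\label{S1}

We fix a prime $p$ and a field $k$ which contains a primitive $p$-th root of unity $\zeta$; thus the characteristic of $k$ is not $p$. Let $\mu_p:=\langle\zeta\rangle$. All fields will contain $k$. Let $G$ be a finite group and let $T$ be a $G$-torsor over a field $K$. The {\it essential dimension} $\ed(T)$ is the least transcendence degree over $k$ of a subfield of $K$ to which $T$ descends. The maximum of these numbers over all pairs $(K,T)$ is denoted by $\ed(G)$, cf. [BR].

Let $d$ be a positive integer. If one is allowed to adjoin an {\it accessory irrationality} of degree at most $d$, then the relevant numbers are
$$\ed^{[d]}(T):=\min\{\ed(T_L)\mid [L:K]\le d\},\qquad \ed^{[d]}(G):=\max_{(K,T)}\ed^{[d]}(T).$$
The maximum is attained by the generic torsor of any faithful representation of $G$ (see Subsection \ref{SS2.1}). The study of accessory irrationalities goes back to Kronecker and Klein, cf. [Kl] and [FKW]. For those of bounded degree we refer to [FW] and to [Sh1], where $d\mapsto\ed^{[d]}(T)$ is called the {\it finite-degree profile} of $T$.

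There is one evident way to use an extension of degree at most $d$: reduce the structure group to a subgroup of index at most $d$. Thus for
$$\sd^{[d]}(G):=\min\{\ed(H)\mid H\subset G,\ [G:H]\le d\}$$
we have
$$\ed^{[d]}(G)\le\sd^{[d]}(G)\le\ed(G).\leqno (1)$$
We say that the {\it subgroup formula} holds for $(G,d)$ if the first inequality of (1) is an equality. It does not hold for all finite groups. Over $\mathbb C$ the group $A_5$ has essential dimension $2$ and no subgroup of index $2$, while Klein's solution of the quintic shows that $\ed^{[2]}(A_5)=1$.

For $p$-groups one could expect a better behavior, because of the following theorem of Karpenko and Merkurjev (see [KM, Thm. 4.1]). Let $\ed_p(G)$ be the least integer $N$ such that each $G$-torsor acquires essential dimension at most $N$ over some finite extension of degree prime to $p$.

\medskip
{\bf (KM)} If $G$ is a $p$-group, then both $\ed(G)$ and $\ed_p(G)$ are equal to the least dimension of a faithful representation of $G$ over $k$.

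\medskip\noindent
In particular, the subgroup formula holds for $p$-groups if $d<p$. If it held for all $d$, then the whole profile of a $p$-group could be read from the representations of its subgroups. This leads to three problems.

\medskip
{\bf Problem 1.} Decide whether the subgroup formula holds for all $p$-groups.

\smallskip
{\bf Problem 2.} Decide whether, for $p$-groups, an extension of degree $d$ can always be matched by a subgroup whose index is bounded in terms of $p$ and $d$.

\smallskip
{\bf Problem 3.} Find all asymptotic relations between the three numbers of (1) which are valid for $p$-groups.

\medskip
The subgroup formula for $p$-groups is one of the open problems listed by Shukla in [Sh1, Sect. 10], where it is noted that the non-abelian case had not been examined. Problems 2 and 3 ask what survives if the formula fails. In this paper we solve all three problems. We do not treat base fields of characteristic $p$; over them the profile of cyclic $p$-groups is tied to Ledet's conjecture, cf. [Sh2].

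\subsection{Lower bounds}\label{SS1.1}

We first record two limits on what an extension of bounded degree can achieve.

\begin{thm}\label{T1}
Let $G$ be a finite $p$-group. Let $q=p^j$ be the largest power of $p$ such that $q\le d$. Then the following two properties hold:

\medskip
{\bf (a)} We have $\ed(G)\le q\,(\ed^{[d]}(G)+1)$.

\smallskip
{\bf (b)} If $G$ has a subgroup isomorphic to $(\mathbb Z/p)^s$, then $\ed^{[d]}(G)\ge s-j$.
\end{thm}

Part (a) follows from (KM) by symmetrization (see Subsection \ref{SS2.2}). Part (b) is the valuation form of the fixed point method, to be compared with [RY] and [KZ]. We claim no novelty for it; its short proof is recalled in Subsection \ref{SS2.3}. It implies the subgroup formula for elementary abelian $p$-groups.

\subsection{The failure of the subgroup formula}\label{SS1.2}

Our main result says that the bound of Theorem \ref{T1} (a) can be asymptotically attained by groups for which passing to subgroups is of almost no use.

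\begin{thm}\label{T2}
Let $J$ be a positive integer, let $\varepsilon\in(0,1)$, and let $\eta:=\frac{\varepsilon}{8(J+2)}$. There exist finite $p$-groups $G$ of arbitrarily large essential dimension which have the following two properties:

\medskip
{\bf (a)} For all $j\in\{0,\ldots,J\}$ we have $\ed^{[p^j]}(G)\le(1+\varepsilon)p^{-j}\ed(G)$. This bound is achieved by extensions generated by the $p$-th roots of $j$ elements.

\smallskip
{\bf (b)} For each subgroup $H$ of $G$ of index at most $\ed(G)^{\eta}$ we have $\ed(H)\ge(1-\varepsilon)\ed(G)$.
\end{thm}

Thus Problems 1 and 2 have negative answers:

\begin{cor}\label{C1}
The following two properties hold:

\medskip
{\bf (a)} Let $d\ge p$ and let $q$ be as in Theorem \ref{T1}. Then the subgroup formula fails for $(G,d)$ for infinitely many $p$-groups $G$. The supremum of $\sd^{[d]}(G)/(\ed^{[d]}(G)+1)$ over all finite $p$-groups is $q$.

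\smallskip
{\bf (b)} For each positive integer $D$ there exists a finite $p$-group $G$ such that $\ed^{[p]}(G)<\sd^{[D]}(G)$.
\end{cor}

The next theorem solves Problem 3. It shows that asymptotically the only relations are (1) and Theorem \ref{T1} (a).

\begin{thm}\label{T3}
Let $d\ge p$ and let $q$ be as in Theorem \ref{T1}. For $(x,y)\in\mathbb R^2$ the following two statements are equivalent:

\medskip
{\bf (i)} there exists a sequence of finite $p$-groups $G_\nu$ such that
$$\ed(G_\nu)\to\infty,\qquad\frac{\ed^{[d]}(G_\nu)}{\ed(G_\nu)}\to x,\qquad\frac{\sd^{[d]}(G_\nu)}{\ed(G_\nu)}\to y;$$

{\bf (ii)} we have $1/q\le x\le y\le 1$.
\end{thm}

Theorem \ref{T2}, Corollary \ref{C1}, and Theorem \ref{T3} are proved in Subsections \ref{SS4.1} to \ref{SS4.3} (respectively).

\subsection{The method}\label{SS1.3}

In Section \ref{S3} we construct a $p$-group $Q$ with many projective representations of degree $p$. After adjoining the $p$-th root of a single invariant function, all of them acquire an equivariant family of lines. On the other hand, at most $c$ of them become linear on a subgroup of index $p^c$. We magnify this difference by tensoring with large representations of Heisenberg groups. That such groups have large essential dimension is known from [BRV] and [KM], and our lower bounds for subgroups rely on (KM). The upper bounds come from explicit maps.

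Section \ref{S5} contains two kinds of smaller examples. The formula already fails, by exactly one, for a group of order $p^{p+1}$ if $p$ is odd and for a group of order $64$ if $p=2$. It also fails for $2$-groups of nilpotency class two.

\section{Torsors and finite extensions}\label{S2}

By a {\it free $G$-scheme} we mean a quasi-projective $k$-scheme with an action of $G$ under which all geometric points have trivial stabilizers. Let $\bar k$ be an algebraic closure of $k$.

\subsection{Basic properties}\label{SS2.1}

Let $T$ be a $G$-torsor over $K$. If $X$ is a free $G$-scheme, then $X\to X/G$ is a $G$-torsor. An equivariant $k$-morphism $T\to X$ identifies $T$ with the pull-back of this torsor via a point $\Spec K\to X/G$. Conversely, a torsor over a finitely generated field spreads out over an affine variety. We get that:

\medskip
{\bf (i)} The number $\ed(T)$ is the least dimension of a free $G$-scheme $X$ for which there exists an equivariant $k$-morphism $T\to X$.

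\medskip
If $H$ is a subgroup of $G$, then the finite \'etale $K$-scheme $T/H$ has a point whose residue field $L$ satisfies $[L:K]\le[G:H]$. The torsor $T_L$ is induced from an $H$-torsor. This proves (1).

\begin{lemma}\label{L1}
Let $R$ be a representation of $G$ and let $R^\circ$ be a non-empty $G$-stable open subscheme of $R$. Let $R'\to R^\circ$ be an equivariant finite locally free morphism of degree $d$. If there exists an equivariant morphism from $R'$ to a free $G$-scheme $X$, then $\ed^{[d]}(G)\le\dim(X)$.
\end{lemma}

\pf Let $T$ be a $G$-torsor over $K$. If $K$ is finite, then $\ed(T)=0$. Thus we can assume that $K$ is infinite. The equivariant morphisms $T\to R$ are the $K$-valued points of the twist of $R$ by $T$. This twist is an affine space, by Hilbert's Theorem 90. The twist of $R^\circ$ is a non-empty open subscheme of it and therefore has a $K$-valued point. Thus there exists an equivariant morphism $T\to R^\circ$.

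By Galois descent we have $T\times_{R^\circ}R'=T\times_K\Spec\Lambda$ for a $K$-algebra $\Lambda$ of dimension $d$. If $L$ is a residue field of $\Lambda$, then $[L:K]\le d$ and $T_L$ maps equivariantly to $X$. The lemma follows from (i).\epf

\medskip
Let now $R$ be faithful and let $T_0$ be its generic torsor, defined over $K_0:=k(R)^G$. Let $L/K_0$ be a finite extension and let $T_{0,L}\to X$ be as in (i). These data spread out to morphisms $R^\circ\leftarrow R'\to X$ as in Lemma \ref{L1}, the first one of degree $[L:K_0]$. Therefore:

\medskip
{\bf (ii)} We have $\ed^{[d]}(G)=\ed^{[d]}(T_0)$.

\subsection{Proof of Theorem \ref{T1} (a)}\label{SS2.2}

Let $N:=\ed^{[d]}(G)$ and let $T$ be a $G$-torsor over $K$. Due to (KM), it suffices to find a finite extension $K'/K$ of degree prime to $p$ such that $\ed(T_{K'})\le q(N+1)$.

We choose an extension $L/K$ of degree at most $d$ and an equivariant morphism $T_L\to X$, where $X$ is a free $G$-scheme of dimension at most $N$. Let $\Omega$ be a normal closure of $L/K$. Let $K'$ be the fixed field of a Sylow $p$-subgroup of $\operatorname{Aut}(\Omega/K)$. As the characteristic is not $p$, the degree $[K':K]$ is prime to $p$. The extension $\Omega/K'$ is Galois of $p$-power degree. Thus $L':=LK'$ is separable over $K'$ and $n:=[L':K']$ is a power of $p$. As $n\le d$, we have $n\le q$.

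Let $C_n\subset\mathbb A^n$ be the open subscheme of points with pairwise distinct coordinates. Let
$$Y:=(X^n\times C_n)/S_n,$$
where $S_n$ permutes the coordinates of both factors. We let $G$ act diagonally on $X^n$ and trivially on $C_n$. As $S_n$ acts freely on $C_n$, an element of $G$ which fixes a geometric point of $Y$ fixes a geometric point of $X^n$. Thus $Y$ is a free $G$-scheme. Its dimension is at most $n(N+1)$.

Let $z$ be a primitive element of $L'/K'$ and let $\iota_1,\ldots,\iota_n$ be the $K'$-embeddings of $L'$ in $\Omega$. Each $\iota_l$ defines an equivariant morphism $T_\Omega\to T_{L'}\to X$. Together with $(\iota_1(z),\ldots,\iota_n(z))$, these define an equivariant morphism $T_\Omega\to X^n\times C_n$. The group $\operatorname{Gal}(\Omega/K')$ permutes the $\iota_l$'s. Therefore the resulting morphism $T_\Omega\to Y$ descends to $T_{K'}$. From the property \ref{SS2.1} (i) we get that $\ed(T_{K'})\le q(N+1)$.\epf

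\subsection{Proof of Theorem \ref{T1} (b)}\label{SS2.3}

Let $A\simeq\mu_p^s$ be a subgroup of $G$. Let $K:=k(z_1,\ldots,z_s)$, let $T_A$ be the $A$-torsor of $p$-th roots of $z_1,\ldots,z_s$, and let $T$ be the induced $G$-torsor. Let $[L:K]\le d$ and suppose that $T_L$ descends to a torsor $T_F$ over a subfield $F$ of $L$. We can assume that $F$ is algebraically closed in $L$. Then the $L$-valued point of the finite $F$-scheme $T_F/A$ defined by $T_A$ is $F$-rational. Thus $T_{A,L}$ descends to $F$. This means that there exist $a_1,\ldots,a_s\in F^*$ with $a_l\in z_l(L^*)^p$.

We extend the lexicographic monomial valuation $K^*\to\mathbb Z^s$ to a valuation $v$ of $L$. Its value group $\Gamma$ contains $\mathbb Z^s$ with index at most $d$; in particular $\Gamma$ is free of rank $s$. The order of $\Gamma/(\mathbb Z^s+p\Gamma)$ is a power of $p$ which is at most $d$. Thus the images of $v(a_1),\ldots,v(a_s)$ span a subspace of $\Gamma/p\Gamma$ of dimension at least $s-j$. Therefore $v(F^*)$ has rank at least $s-j$. Elements whose values are linearly independent are algebraically independent over $k$. Thus $F$ has transcendence degree at least $s-j$.\epf

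\section{A family of $p$-groups}\label{S3}

We define the groups in Subsections \ref{SS3.1} and \ref{SS3.2}. We bound their invariants from above in Subsection \ref{SS3.3} and from below in Subsection \ref{SS3.4}.

\subsection{The group $Q$}\label{SS3.1}

Let $r$ be a positive integer and let $E:=\F_p^r$. We write $e_i$ for the $i$-th coordinate of $e\in E$. Let $I$ be the group of functions $u:E\to\F_p$ such that $\sum_{e\in E}u(e)=0$. The group $E$ acts on $I$ by translations. Let
$$Q:=I\rtimes E.$$
It acts faithfully on the space $V$ of functions $x:E\to k$ by the rule
$$((u,\tau)x)(e):=\zeta^{u(e)}x(e-\tau).$$
The polynomial $\lambda(x):=\prod_{e\in E}x(e)$ is $Q$-invariant. Let $V^\circ$ be the open subscheme of $V$ on which $\lambda$ is invertible.

\subsubsection{Weighted shifts}\label{SSS3.1.1}

Let $W$ be the $k$-vector space with basis $(v_a)_{a\in\F_p}$. Let $P\subset\GL(W)$ be the group generated by the shift $v_a\mapsto v_{a+1}$ and by the diagonal matrices with entries in $\mu_p$. For $i\in\{1,\ldots,r\}$ we define a morphism $t_i:V\to\End(W)$ by
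$$t_i(x)v_a:=w_{i,a}(x)v_{a+1},\qquad\text{where}\quad w_{i,a}(x):=\prod_{e\in E,\ e_i=a}x(e).$$
The characteristic polynomial of $t_i(x)$ is
$$\det(\xi-t_i(x))=\xi^p-\lambda(x).\leqno (2)$$
The essential point is that it does not depend on $i$.

\begin{fact}\label{F1}
For $g\in Q$ there exists $A\in P$, unique up to a scalar in $\mu_p$, such that $At_i(x)A^{-1}=t_i(gx)$ identically in $x$. Thus the rule $g\mapsto A$ defines a homomorphism $\rho_i:Q\to P/\mu_p$.
\end{fact}

\pf We write $g=(u,\tau)$. Let $u_i(a):=\sum_{e_i=a}u(e)$. We have $w_{i,a}(gx)=\zeta^{u_i(a)}w_{i,a-\tau_i}(x)$. As $\sum_a u_i(a)=0$, there exists a function $\varphi:\F_p\to\F_p$ such that $\varphi(a+1)-\varphi(a)=u_i(a)$ for all $a$. Let
$$Av_a:=\zeta^{\varphi(a+\tau_i)}v_{a+\tau_i}.\leqno (3)$$
Both $At_i(x)$ and $t_i(gx)A$ map $v_a$ to $\zeta^{\varphi(a+\tau_i+1)}w_{i,a}(x)v_{a+\tau_i+1}$. This proves the existence.

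The $p$ monomials $w_{i,a}$ are pairwise non-proportional. Thus an element of $P$ which commutes with $t_i(x)$ identically in $x$ is diagonal. As it commutes with the shift, it is a scalar. This proves the uniqueness.\epf

\subsubsection{Subgroups of $Q$}\label{SSS3.1.2}

Let $H$ be a subgroup of $Q$. We say that $H$ {\it detects} the index $i$ if there exist commuting elements $g,g'\in H$ such that the lifts of $\rho_i(g)$ and $\rho_i(g')$ to $P$ do not commute. The commutator of these lifts is then a non-trivial scalar in $\mu_p$.

\begin{lemma}\label{L2}
If $[Q:H]\le p^c$, then $H$ detects all indices in $\{1,\ldots,r\}$ with at most $c$ exceptions.
\end{lemma}

\pf Let $I':=H\cap I$ and let $E'$ be the image of $H$ in $E$. Then $I'$ is stable under $E'$ and $[Q:H]=[I:I'][E:E']$. Let $\delta_e:E\to\F_p$ be the characteristic function of $\{e\}$. The coset $\delta_0+I$ consists of the functions with sum $1$. Thus $E'$ acts by translations on the set $(\delta_0+I)/I'$, which has $[I:I']$ elements. The stabilizer of the class of $\delta_0$ is the subgroup
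$$E'':=\{\tau\in E'\mid\delta_\tau-\delta_0\in I'\}.$$
We get that $[E:E'']\le[Q:H]\le p^c$. As the $r$ coordinates are linearly independent forms on $E$, at most $c$ of them vanish on $E''$. Thus it suffices to show that if $\tau\in E''$ and $\tau_i\neq 0$, then $H$ detects $i$.

Let $g\in H$ be an element which maps to $\tau$. As $p\delta_0=0$, we have
$$u:=\sum_{l\in\F_p}\delta_{l\tau}=\sum_{l\in\F_p}(\delta_{l\tau}-\delta_0)\in I'.$$
The function $u$ is invariant under translation by $\tau$. Therefore $g':=(u,0)\in H$ commutes with $g$.

As $\tau_i\neq 0$, we have $u_i(a)=1$ for all $a\in\F_p$. Thus $\rho_i(g')$ lifts to the diagonal matrix $v_a\mapsto\zeta^av_a$, cf. Formula (3). A lift of $\rho_i(g)$ maps each $v_a$ to a multiple of $v_{a+\tau_i}$. The commutator of these two lifts is $\zeta^{\pm\tau_i}\neq 1$.\epf

\subsubsection{Remark}\label{SSS3.1.3}

The following interpretation will not be used in the proofs. The $\rho_i$'s define $r$ central simple algebras of degree $p$ over $k(V)^Q$. Formula (2) and Fact \ref{F1} say that each of them contains a $p$-th root of $\lambda$. Thus one extension of degree $p$ splits them all. Lemma \ref{L2} implies that an extension $k(V)^H$ of degree $p^c$ splits at most $c$ of them.

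\subsection{The groups $G$}\label{SS3.2}

Let $J,m\ge 1$ and $n_0,n_1,n_2\ge 0$ be integers, with $n:=n_0+n_1+n_2>0$. Until the end of Section \ref{S3} let $q:=p^J$ and $r:=n_2+1$.

Let $S$ be the space of functions $\F_p^m\to k$; it has dimension $p^m$. Let $\Sigma\subset\GL(S)$ be the $p$-group generated by the translations and by the multiplications by $\zeta^f$, where $f:\F_p^m\to\F_p$ is an arbitrary function. Let $\Theta\subset\Sigma$ be the Heisenberg group, obtained by allowing only affine linear functions $f$. The quotient $U:=\Theta/\mu_p$ is an $\F_p$-vector space of dimension $2m$. The commutator of $\Theta$ has the form $\zeta^{\omega}$, where $\omega$ is a non-degenerate alternating form on $U$.

Let $B=B_0\sqcup B_1\sqcup B_2$ be a set with $|B_0|=n_0$, $|B_1|=n_1$, and $B_2=\{1,\ldots,n_2\}$. Let $i(b):=r$ for $b\in B_1$ and let $i(b):=b$ for $b\in B_2$. Let $W_b:=k$ for $b\in B_0$ and let $W_b:=W^{\otimes J}$ for $b\notin B_0$.

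Let $g=(g_1,\ldots,g_J)\in Q^J$. For $b\notin B_0$, a {\it $b$-lift} of $g$ is an automorphism $A^{(1)}\otimes\cdots\otimes A^{(J)}$ of $W_b$, where each $A^{(s)}\in P$ lifts $\rho_{i(b)}(g_s)$. For $b\in B_0$, a $b$-lift of $g$ is any element of $\mu_p$. In both cases a $b$-lift is unique up to $\mu_p$. Let
$$G=G(J,m;n_0,n_1,n_2)\subset Q^J\times\prod_{b\in B}\GL(W_b\otimes S)$$
be the subgroup of all elements $(g,(A_b\otimes h_b)_{b\in B})$, where $A_b$ is a $b$-lift of $g$ and $h_b\in\Sigma$. It is a finite $p$-group with the faithful representation
$$R:=V^J\oplus\bigoplus_{b\in B}W_b\otimes S.$$
The following two properties are immediate from the definition.

\medskip
{\bf (i)} The projection $G\to Q^J$ is surjective and its kernel is $\Sigma^B$. If for each $b$ we choose a non-zero subspace $W_b'$ of $W_b$, then $\Sigma^B$ acts faithfully on $\bigoplus_bW'_b\otimes S$. The same holds after any extension of $k$.

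\smallskip
{\bf (ii)} The subgroup $Z:=\mu_p^B$ of $\Sigma^B$ is central in $G$. The rule $(g,(A_b\otimes h_b)_b)\mapsto(g,(h_b\mu_p)_b)$ identifies $G/Z$ with the direct product $Q^J\times(\Sigma/\mu_p)^B$.

\subsection{Upper bounds}\label{SS3.3}

\begin{prop}\label{P1}
The following two properties hold:

\medskip
{\bf (a)} For $j\in\{0,\ldots,J\}$ we have
$$\ed^{[p^j]}(G)\le Jp^r+p^m\bigl(n_0+p^{J-j}(n_1+n_2)\bigr).$$
This bound is achieved by extensions generated by the $p$-th roots of $j$ elements.

\smallskip
{\bf (b)} We have $\sd^{[q]}(G)\le Jp^r+p^m(n_0+n_1+qn_2)$.
\end{prop}

\pf We consider the scheme
$$Y:=\{(x,y)\in(V^\circ)^J\times\mathbb A^j\mid y_s^p=\lambda(x_s)\text{ for }1\le s\le j\}.$$
We let $G$ act on $x$ through $Q^J$ and trivially on $y$. The projection $Y\to(V^\circ)^J$ is equivariant and finite \'etale of degree $p^j$.

Let $s\le j$ and let $(x,y)$ be a geometric point of $Y$. By Formula (2), the operator $y_s^{-1}t_i(x_s)$ has each element of $\mu_p$ as a simple eigenvalue. Thus
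$$\pi_{i,s}(x,y):=\frac1p\sum_{l=0}^{p-1}y_s^{-l}t_i(x_s)^l$$
is a projector of $W$ of rank $1$. For $b\notin B_0$ let
$$\pi_b:=\pi_{i(b),1}\otimes\cdots\otimes\pi_{i(b),j}\otimes 1_W^{\otimes(J-j)};$$
it is a family of projectors of $W_b$ of rank $p^{J-j}$, parametrized by $Y$. For $b\in B_0$ let $\pi_b:=1$. If $A_b$ is a $b$-lift of $g$, then $A_b\pi_b(x,y)A_b^{-1}=\pi_b(gx,y)$, cf. Fact \ref{F1}.

Let $\tilde R:=Y\times\bigoplus_bW_b\otimes S$. Let $X\subset\tilde R$ be the vector subbundle over $Y$ whose fibres are $\bigoplus_b\Image(\pi_b(x,y))\otimes S$. It is stable under $G$, and its dimension is the bound of (a). The $\pi_b\otimes 1_S$ define an equivariant surjection $\Pi:\tilde R\to X$ of vector bundles over $Y$.

Let $X^\circ$ be the open subscheme of $X$ on which $G$ acts freely. We check that $\Pi^{-1}(X^\circ)$ is dense in $\tilde R$. The geometric points $(x,y)$ for which $x$ has trivial stabilizer in $Q^J$ are dense in $Y$. The stabilizer in $G$ of such a point is $\Sigma^B$. This group acts linearly and faithfully on the fibre of $X$, cf. property \ref{SS3.2} (i). Thus $X^\circ$ meets this fibre in a dense open subset, and the density of $\Pi^{-1}(X^\circ)$ follows.

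Therefore the complement of $\Pi^{-1}(X^\circ)$ in $\tilde R$ has dimension less than $\dim(R)$. We remove its image from $(V^\circ)^J\times\bigoplus_bW_b\otimes S$. We obtain a non-empty $G$-stable open subscheme $R^\circ$ of $R$ whose inverse image $R'$ in $\tilde R$ is mapped by $\Pi$ to $X^\circ$. The inequality of (a) follows from Lemma \ref{L1}. The fields $L$ of the proof of that lemma are generated over $K$ by the images of $y_1,\ldots,y_j$, whose $p$-th powers belong to $K$. Thus (a) holds.

We prove (b). Let $H$ be the subgroup of $G$ defined by the conditions that the image in $E$ of each $g_s$ has $r$-th coordinate $0$. Its index is $q$. For $b\in B_1$ the $b$-lifts which occur in $H$ are diagonal, cf. Formula (3). Thus they preserve the line $W'_b:=kv_0^{\otimes J}$. For $b\notin B_1$ let $W_b':=W_b$. Then $V^J\oplus\bigoplus_bW'_b\otimes S$ is a faithful representation of $H$, cf. property \ref{SS3.2} (i). Its dimension is the bound of (b).\epf

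\subsection{Lower bounds for subgroups}\label{SS3.4}

We recall a standard fact. Let $C$ be a subgroup of $G$ which contains $Z$ and for which $C/Z$ is abelian. Let $\chi:Z\to\mu_p$ be a character. The pairing $\chi([\;,\;])$ on $C$ is bimultiplicative with values in $\mu_p$. Thus it defines an alternating form on the $\F_p$-vector space $C/C^pZ$. We call its rank the {\it $\chi$-rank} of $C/Z$.

\begin{fact}\label{F2}
Let $M$ be a non-zero representation of $C$ over $\bar k$ on which $Z$ acts through $\chi$. If the $\chi$-rank of $C/Z$ is at least $2l$, then $\dim(M)\ge p^l$.
\end{fact}

\pf We choose $a_1,\ldots,a_l,a_1',\ldots,a'_l\in C$ whose images form $l$ mutually orthogonal hyperbolic pairs. The elements $a_1,\ldots,a_l$ commute on $M$ and thus have a common eigenvector. We apply to it the $p^l$ products $(a_1')^{f_1}\cdots(a_l')^{f_l}$ with $0\le f_1,\ldots,f_l<p$. We obtain common eigenvectors with pairwise distinct systems of eigenvalues.\epf

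\begin{prop}\label{P2}
Let $c\ge 0$ be an integer such that $p^m\ge nqp^c$. Then the following two properties hold:

\medskip
{\bf (a)} We have $\ed(G)\ge p^m(n_0+qn_1+qn_2)$.

\smallskip
{\bf (b)} If $H$ is a subgroup of $G$ of index at most $p^c$, then
$$\ed(H)\ge p^m\bigl(n_0+n_1+qn_2-(J+2)cq\bigr).$$
\end{prop}

\pf We begin with (b). If $Z'$ is a complement of $H\cap Z$ in $Z$, then $HZ=H\times Z'$ and $|Z'|\le p^c$. Thus a faithful representation of $H$ yields one of $HZ$ by adding at most $c$ characters. Due to (KM), it therefore suffices to prove the following statement: if $Z\subset H$ and if $M$ is a faithful representation of $H$ over $\bar k$, then
$$\dim(M)\ge p^m\bigl(n_0+n_1+qn_2-(J+1)cq\bigr).\leqno (4)$$

We identify the characters of $Z$ with the vectors $\chi=(\chi_b)\in\F_p^B$. We have a decomposition $M=\bigoplus_\chi M_\chi$ into $H$-stable eigenspaces of $Z$. We view $\bar H:=H/Z$ as a subgroup of $Q^J\times(\Sigma/\mu_p)^B$, cf. property \ref{SS3.2} (ii). Let $U_b$ be the $b$-th factor of $U^B$ and let $\omega_b$ be the pull-back of $\omega$ to $U^B$ via the $b$-th projection. The subspace
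$$U':=\bar H\cap U^B$$
has codimension at most $c$ in $U^B$. Its $\chi$-rank is the rank of the restriction to $U'$ of $\sum_b\chi_b\omega_b$.

Suppose first that $M_\chi\neq 0$ for some $\chi$ with at least two non-zero coordinates. Restriction to a hyperplane lowers the rank of an alternating form by at most $2$. Thus the $\chi$-rank of $U'$ is at least $4m-2c$. From Fact \ref{F2} we get that
$$\dim(M)\ge p^{2m-c}\ge nqp^m.\leqno (5)$$
This implies (4).

Thus we can assume that each $\chi$ with $M_\chi\neq 0$ has at most one non-zero coordinate. As $Z$ acts faithfully on $M$, for each $b\in B$ there exists a character $\chi(b)$ with support $\{b\}$ such that $M_b:=M_{\chi(b)}\neq 0$. The sum of the $M_b$'s is direct.

We call $b$ {\it good} if the projection $U'\to U_b$ is surjective. If $b$ is not good, then $U'$ is annihilated by a non-zero linear form which factors through $U_b$. For distinct $b$'s such forms are linearly independent. Thus at most $c$ elements of $B$ are not good. If $b$ is good, then the $\chi(b)$-rank of $U'$ is $2m$ and therefore
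$$\dim(M_b)\ge p^m.\leqno (6)$$

For $s\in\{1,\ldots,J\}$ let $H_s$ be the intersection of $\bar H$ with the $s$-th factor $Q$ of $Q^J$. We have $[Q:H_s]\le p^c$. We call an element $b\notin B_0$ {\it very good} if it is good and if each $H_s$ detects $i(b)$.

Let $b$ be very good. For each $s$ we choose commuting elements $g_s,g_s'\in H_s$ as in the definition of Subsubsection \ref{SSS3.1.2}. Together with $U'$, these $2J$ elements generate an abelian subgroup of $\bar H$, because the $J$ pairs and $U'$ lie in different direct factors of $G/Z$. The character $\chi(b)$ sees only commutators in $\GL(W^{\otimes J}\otimes S)$. There the $J$ pairs and $U'$ act, up to scalars, on different tensor factors. Thus we have $J$ hyperbolic planes which are orthogonal to each other and to $U'$. The $\chi(b)$-rank of our abelian subgroup is therefore at least $2J+2m$, and Fact \ref{F2} gives
$$\dim(M_b)\ge qp^m.\leqno (7)$$

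The map $b\mapsto i(b)$ is injective on $B_2$. Thus at most $Jc$ good elements of $B_2$ are not very good, cf. Lemma \ref{L2}. We conclude that, after omitting at most $(J+1)c$ elements of $B$, the inequality (6) holds on $B_0\cup B_1$ and the inequality (7) holds on $B_2$. Summing these inequalities we get (4). Thus (b) holds.

To prove (a), we repeat the argument with $H=G$ and $c=0$. Either (5) holds, or each element of $B_0$ satisfies (6) and each element of $B_1\cup B_2$ is very good and satisfies (7). In both cases $\dim(M)\ge p^m(n_0+qn_1+qn_2)$. Thus (a) follows from (KM).\epf

\section{Proofs of the main results}\label{S4}

We will use the following remark: as $J\le p^J$, for $m\ge n_2+1+J$ the term $Jp^r$ of Proposition \ref{P1} is at most $p^m$.

\subsection{Proof of Theorem \ref{T2}}\label{SS4.1}

Let $n\ge\max\{2J,2/\varepsilon\}$ be an integer and let $m:=2n+J$. We take $G:=G(J,m;0,0,n)$. Let $N:=np^{J+m}$. The hypothesis of Proposition \ref{P2} holds for all $c\le n$. From Propositions \ref{P1} (a) and \ref{P2} (a) we get that for $j\in\{0,\ldots,J\}$ we have
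$$N\le\ed(G),\qquad\ed^{[p^j]}(G)\le p^{-j}N+p^m\le\Bigl(1+\frac1n\Bigr)p^{-j}N.\leqno (8)$$
Thus Theorem \ref{T2} (a) holds, and $\ed(G)$ tends to infinity with $n$.

The case $j=0$ of (8) gives $\ed(G)\le 2np^{2n+2J}\le p^{4n}$. Let $H$ be a subgroup of index $p^c\le\ed(G)^\eta$. Then $c\le 4\eta n=\frac{\varepsilon n}{2(J+2)}\le n$. From Proposition \ref{P2} (b) and (8) we get
$$\ed(H)\ge\Bigl(1-\frac{(J+2)c}{n}\Bigr)N\ge\frac{1-\varepsilon/2}{1+\varepsilon/2}\,\ed(G)\ge(1-\varepsilon)\ed(G).$$
Thus Theorem \ref{T2} (b) holds.\epf

\subsection{Proof of Corollary \ref{C1}}\label{SS4.2}

The supremum of (a) is at most $q$, cf. (1) and Theorem \ref{T1} (a). We apply Theorem \ref{T2} with $p^J=q$. As soon as $\ed(G)^\eta\ge d$, we have
$$\sd^{[d]}(G)\ge(1-\varepsilon)\ed(G),\qquad\ed^{[d]}(G)\le(1+\varepsilon)q^{-1}\ed(G).$$
As $\ed(G)$ can be arbitrarily large and $\varepsilon$ arbitrarily small, the supremum is $q$. For $\varepsilon<1/3$ we have $(1+\varepsilon)q^{-1}<1-\varepsilon$, and so the subgroup formula fails for all these groups. Thus (a) holds. To get (b), we take $J=1$, $\varepsilon<1/3$, and $\ed(G)^\eta\ge D$.\epf

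\subsection{Proof of Theorem \ref{T3}}\label{SS4.3}

The statement (i) implies (ii), cf. (1) and Theorem \ref{T1} (a). The set of points which satisfy (i) is closed. Thus it suffices to show that it is dense in the triangle defined by (ii).

We write $q=p^J$. We fix positive integers $\alpha_0,\alpha_1,\alpha_2$. For $\nu\ge 1$ let $n_l:=\nu\alpha_l$. We choose $m$ such that $m\ge n_2+1+J$ and $p^m\ge(n_0+n_1+n_2)q^2$. Let $G_\nu:=G(J,m;n_0,n_1,n_2)$. We claim that
\begin{align*}
p^{-m}\ed(G_\nu)&=n_0+qn_1+qn_2+O(1),\\
p^{-m}\sd^{[d]}(G_\nu)&=n_0+n_1+qn_2+O(1),\\
p^{-m}\ed^{[d]}(G_\nu)&=n_0+n_1+n_2+O(1),
\end{align*}
where the error terms are bounded in terms of $p$ and $J$.

The first formula follows from Proposition \ref{P1} (a) with $j=0$ and from Proposition \ref{P2} (a). A subgroup of index at most $d$ has index at most $q$. Thus the second formula follows from Proposition \ref{P1} (b) and from Proposition \ref{P2} (b) with $c=J$. The upper bound in the third formula is Proposition \ref{P1} (a) with $j=J$. The diagonal matrices in $\Sigma^B$ form an elementary abelian subgroup of rank $p^m(n_0+n_1+n_2)$. Thus the lower bound follows from Theorem \ref{T1} (b).

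For $\nu\to\infty$ we get that (i) holds for the point
$$(x,y)=\frac{\alpha_0\cdot(1,1)+q\alpha_1\cdot(1/q,1/q)+q\alpha_2\cdot(1/q,1)}{\alpha_0+q\alpha_1+q\alpha_2}.$$
These points are dense in the triangle with vertices $(1,1)$, $(1/q,1/q)$, and $(1/q,1)$. This is the triangle of (ii).\epf

\section{Examples}\label{S5}

\subsection{Wreath products}\label{SS5.1}

Let $E:=\F_p$ if $p$ is odd and let $E:=\F_2^2$ if $p=2$. Let $n:=|E|$. Let $G:=\F_p^E\rtimes E$, acting on $V=k^E$ by the rule of Subsection \ref{SS3.1}. Its order is $p^{p+1}$ if $p$ is odd and $64$ if $p=2$. We check that
$$\ed^{[p]}(G)=n-1,\qquad\sd^{[p]}(G)=\ed(G)=n.$$

The form $f(x):=\sum_{e\in E}x(e)^p$ is $G$-invariant. Let $R^\circ\subset V$ be the open subscheme on which $f$ is invertible and $G$ acts freely. Let $R'\to R^\circ$ be the cover $y^p=f(x)$, with the trivial action on $y$. The rule $(x,y)\mapsto x/y$ maps $R'$ equivariantly to the hypersurface $f=1$ of $R^\circ$. Thus $\ed^{[p]}(G)\le n-1$, cf. Lemma \ref{L1}. The opposite inequality is Theorem \ref{T1} (b).

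We have $\ed(G)\le\dim(V)=n$. Due to (KM), it remains to show that a faithful representation $M$ over $\bar k$ of a subgroup $H$ of index $p$ has dimension at least $n$. This is clear if $H$ contains $\F_p^E$. Otherwise $H$ surjects onto $E$, and $H\cap\F_p^E$ is an $E$-stable hyperplane; thus it is the group $I$ of functions with sum $0$.

As $n\ge 3$, the group $E$ acts faithfully on $I$. Therefore the center of $H$ is the group of constant functions, which has order $p$. An irreducible constituent of $M$ on which the center acts non-trivially is thus faithful. Its dimension is a power of $p$ and is at least the rank $n-1$ of $I$. As $n-1>n/p$, its dimension is at least $n$.

\subsection{Groups of nilpotency class two}\label{SS5.2}

Let $p=2$, $E=\F_2^2$, $J=1$, and $m\ge 3$. The construction of $\rho_i$ uses only that $e\mapsto e_i$ is a non-zero linear form. Thus it also applies to $e_3:=e_1+e_2$. Let $G$ be defined as in Subsection \ref{SS3.2}, but with $B=\{1,2,3\}$, with $i(b)=b$, and with $\Theta$ instead of $\Sigma$.

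The commutator subgroup of $Q$ is the group of constant functions. It is central in $Q$ and each $\rho_i$ is trivial on it. As $\Theta/\mu_2$ is abelian, $G$ has nilpotency class two. The proof of Proposition \ref{P1} (a) applies without change and gives
$$\ed^{[2]}(G)\le 3\cdot 2^m+4.$$

Let $H$ be a subgroup of index at most $2$ which contains $Z$, and let $M$ be a faithful representation of $H$. We follow the proof of Proposition \ref{P2} with $c=1$. If a character with at least two non-zero coordinates occurs in $M$, then $\dim(M)\ge 2^{2m-1}\ge 4\cdot 2^m$.

Otherwise we have three summands $M_1,M_2,M_3$. The group $E''$ of the proof of Lemma \ref{L2} is non-zero, and so at most one of the three linear forms vanishes on it. Thus at most one index is not detected. Moreover, at most one $b$ is not good, and for it the $\chi(b)$-rank of $U'$ is at least $2m-2$. Each of these two defects divides one of the three bounds $\dim(M_b)\ge 2^{m+1}$ by at most $2$. Thus again $\dim(M)\ge 4\cdot 2^m$.

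The passage from $H$ to $HZ$ costs at most one character. We conclude that
$$\sd^{[2]}(G)\ge 4\cdot 2^m-1>3\cdot 2^m+4\ge\ed^{[2]}(G).$$
Thus the difference between the two sides of the subgroup formula is unbounded even for $d=2$ and for $2$-groups of nilpotency class two.

\end{document}
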